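\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title{Regularity and injectivity of holonomic distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35E20, 32C38, 46F10, 14P10}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

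\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a convex semialgebraic open set. We prove that the
Ehrenpreis--Malgrange--Palamodov theorem holds within the holonomic distributions
on $\Omega$, and within the smooth holonomic functions: a compatible system with
constant coefficients and holonomic right hand side has a holonomic solution.
For distributions the coefficients may depend polynomially on parameters, which
covers division by polynomial matrices. We also prove that a holonomic
distribution on a semialgebraic set has finite order and at most exponential
growth, and that it is Gevrey if it is smooth.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a nonzero polynomial on $\R^n$. Bernstein, \cite{Be}, showed that the
tempered distribution $|p|^{2\lambda}$ continues meromorphically to all
$\lambda\in\C$, and that its Laurent coefficients are \emph{holonomic}, i.e., they
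satisfy maximally overdetermined linear systems with polynomial coefficients.
Division by $p$ can therefore be carried out among holonomic distributions, and
$p(\partial)$ has a holonomic fundamental solution. Such a solution is quite
concrete; for instance, it is real-analytic outside an algebraic hypersurface.

\smallskip
For a general system
\begin{equation}\label{system}
Pu=f
\end{equation}
there are two classical existence theorems. When $P$ is a matrix of analytic
functions, Malgrange, \cite{Ma}, proved that the algebraic compatibility conditions
on $f$ suffice for solvability in distributions. When $P$ is a matrix of
differential operators with constant coefficients, the same is true on convex sets
by the theorem of Ehrenpreis, Malgrange and Palamodov, \cite{Eh, Ma2, Pa}. Both
results assert that a certain module is injective. They are proved by duality, and
they say little about the nature of $u$.

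One would like to solve \eqref{system} without leaving a small class of explicit
distributions. Oberst, \cite{Ob}, did so for exponential polynomials. Andersson and
Wulcan, \cite{AW}, proved that Malgrange's theorem holds within the
pseudomeromorphic currents on a complex manifold, and residue currents are used in
\cite{BP, AW1} to represent solutions of homogeneous systems with constant
coefficients. As far as we know, the question has not been treated for
overdetermined systems in Bernstein's class.

\smallskip
Here we answer it for both theorems at once. Let
$\Omega\subset\R^m_y\times\R^n_x$ be open and semialgebraic, with convex slices
$\Omega_y$. Theorem~\ref{main} states that the space $\Hs(\Omega)$ of all holonomic
distributions on $\Omega$ is an injective $\C[y,\partial_x]$-module. For $n=0$ this
is Malgrange's theorem for polynomial matrices, and for $m=0$ it is the
Ehrenpreis--Malgrange--Palamodov theorem, in both cases with holonomic data and
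holonomic solutions. In particular \eqref{system} then has a solution that is
real-analytic outside an algebraic hypersurface. Theorem~\ref{smooth} states that
for $m=0$ the smooth holonomic functions form an injective module as well, and that
convexity cannot be dropped. Among the consequences are the solvability of
$\dbar$ for holonomic currents and a holonomic version of the fundamental principle.

No growth condition is imposed in these results. This is possible because of the
regularity result Theorem~\ref{reg}: a holonomic distribution on a semialgebraic
open set has finite order and at most exponential growth at the boundary, and it
belongs to a Gevrey class if it is smooth. For related estimates for solutions of
holonomic systems, see \cite{Ho, Li}.

\smallskip
Since duality is not available in the holonomic class, the proof of
Theorem~\ref{main} has to be direct. The division theorem is reduced to an algebraic
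criterion, which builds on an observation of Lyubeznik, \cite{Ly}. We then pass from
division on the frequency space $\C^n$ to differential equations on $\Omega$ by
integrating out the real frequencies one at a time. This step is related to the
treatment of the Laplace transform in \cite{KS, DA}.

We do not obtain a theorem for general variable coefficients. In the holonomic class
such a theorem is false, see Example~\ref{variable}, and we have not been able to
decide whether the sheaf of all currents on a complex manifold is stalkwise
injective over the holomorphic differential operators.

\smallskip
Section~\ref{prel} contains background material. Theorem~\ref{reg} is proved in
Section~\ref{regsec} and the division theorem in Section~\ref{divsec}.
Theorem~\ref{main} and its consequences are stated in Section~\ref{injsec}, and its
proof occupies Section~\ref{proofsec}.

\section{Holonomic distributions}\label{prel}

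\subsection{Definition and basic properties}
Let $\A=\A_N$ be the algebra of differential operators on $\R^N$ with complex
polynomial coefficients, and let $\B_k$ be the span of the
$x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le k$. An element $u$ of an
$\A$-module is \emph{holonomic} if $\dim\B_ku=O(k^N)$. A module is holonomic if it
is generated by finitely many holonomic elements. We need the following standard
facts, see \cite{Be}, \cite[Ch.~1]{Bj}, and \cite[Theorems~1.4.15 and 5.1.2]{SST}.

\smallskip\noindent
(H1) Submodules, quotients, finite direct sums, exterior products, and tensor
products over $\C[x]$ of holonomic modules are holonomic. If $M$ is holonomic, then
$M/x_NM$ and $M/\partial_NM$ are holonomic $\A_{N-1}$-modules.

\smallskip\noindent
(H2) If $u$ is holonomic and $h$ is a nonzero polynomial, then there are
$0\ne b\in\C[\lambda]$ and $Q\in\A[\lambda]$ such that
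$b(\lambda)h^\lambda u=Q(\lambda)h^{\lambda+1}u$ in the module
$(\A u)[1/h][\lambda]h^\lambda$.

\smallskip\noindent
(H3) If $u$ is holonomic, then there is a polynomial $b\neq0$ such that
$b(x_N\partial_N)u=x_NQu$, where $Q$ is a polynomial in
$x,\partial_1,\ldots,\partial_{N-1}$ and $x_N\partial_N$.

\smallskip\noindent
(H4) If $\A u$ has no $\C[x]$-torsion, then $u$ is holonomic if and only if it is
\emph{D-finite}, i.e., $\C(x)\otimes_{\C[x]}\A u$ has finite dimension over $\C(x)$.

\smallskip
For an open set $U\subset\R^N$ let $\Hs(U)$ be the space of holonomic distributions
on $U$, and let $\Hs^\infty(U)$ be the subspace of smooth ones. By (H4) a smooth
function is holonomic precisely when it is D-finite. Every $u\in\Hs(U)$ is
real-analytic outside an algebraic hypersurface, \cite{Be}.

Holonomicity is clearly preserved by conjugation, linear changes of variables and
restriction to open subsets. It is also preserved by extension by zero, provided
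that the support is closed in the larger set. By (H1) it is preserved by tensor
products, by multiplication by smooth holonomic functions, and by restriction of
smooth functions to a hyperplane.

\begin{lma}\label{integral}
Let $u\in\Hs(V\times\R^k_s)$. Assume that, locally over $V$, $u$ is a finite sum of
derivatives of functions that are $O(e^{-c|s|})$ for some $c>0$. Then
$\int u\,ds\in\Hs(V)$.
\end{lma}

\begin{proof}
All elements of $M=\A u$ satisfy the same assumption, so integration is defined on
$M$. It commutes with the operators on $V$ and vanishes on $\partial_{s_j}M$. Now
apply (H1).
\end{proof}

The lemma applies in particular when $\supp u$ is proper over $V$.

From now on all open sets are semialgebraic. A \emph{Nash function} is a smooth
real-valued semialgebraic function. By Efroymson's theorem,
\cite[Theorem~8.8.4]{BCR}, a continuous semialgebraic function on $U$ can be
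approximated uniformly by Nash functions.

\begin{lma}\label{compose}
If $r$ is a Nash function on $U$ and $f\in\Hs^\infty(\R)$, then
$f\circ r\in\Hs^\infty(U)$.
\end{lma}

\begin{proof}
As $U$ has finitely many components, we may assume that it is connected and that $r$
is not constant. The field $K=\C(x,r)$ is a finite extension of $\C(x)$ and is stable
under differentiation. If $f$ satisfies an equation of order $d$ with polynomial
coefficients, then the $K$-span of $f^{(j)}\circ r$, $j<d$, in
$\C(x)\otimes_{\C[x]} C^\infty(U)$ is stable under differentiation. Thus $f\circ r$
is D-finite.
\end{proof}

In particular $r$ and $e^r$ are holonomic. We fix a decreasing function
$\theta\in\Hs^\infty(\R)$ that is $1$ for $t\le1$ and $0$ for $t\ge2$. One can let
$\theta'$ be a multiple of $\exp(-1/((t-1)(2-t)))$ on $(1,2)$.

\subsection{The spaces $\Hs(U,\Phi)$}
By an \emph{exhaustion} of $U$ we mean a continuous semialgebraic function
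$\rho\ge1$ with compact sublevel sets, e.g.,
$1+|x|+1/\dist(x,\R^N\setminus U)$. We call a measurable function on $U$
\emph{moderate} if its modulus is bounded by a locally bounded semialgebraic
function $w$. Since $t\mapsto\sup_{\rho\le t}w$ is semialgebraic, it grows at most
polynomially, \cite[Proposition~2.6.1]{BCR}. Hence
\begin{equation}\label{loj}
w\le C\rho^M
\end{equation}
for some $C$ and $M$. All derivatives of a Nash function $r$, and of
$\theta\circ r$, are moderate.

Given a continuous semialgebraic function $\Phi$ on $U$, let $\Ss'(U,\Phi)$ be the
space of finite sums
\begin{equation}\label{rep}
u=\sum_\alpha\partial^\alpha u_\alpha,\qquad e^{-\Phi}u_\alpha\text{ moderate},
\end{equation}
and let $\Hs(U,\Phi)=\Hs(U)\cap\Ss'(U,\Phi)$. The elements of $\Ss'(U,0)$ are the
tempered distributions on $U$. By Leibniz' rule $\Hs(U,\Phi)$ is an $\A$-module, and
\begin{equation}\label{twist}
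\Hs(U,\Phi)=e^{\tilde\Phi}\,\Hs(U,0)
\end{equation}
if $\tilde\Phi$ is a Nash function such that $\Phi-\tilde\Phi$ is bounded.

Leibniz' rule also yields the following. Let $W\subset U$ be open and let
$F\subset W$ be semialgebraic and closed in $U$. Assume that $\chi\in\Hs^\infty(U)$
has support in $F$ and that all its derivatives are moderate. Then
\begin{equation}\label{cutoff}
\chi\,\Hs(W,\Psi)\subset\Hs(U,\Phi)\quad\text{if }\Psi\le\Phi+1\text{ on }F.
\end{equation}
Indeed, if $w$ is moderate on $W$, then $\mathbf 1_Fw$ is moderate on $U$.

\begin{lma}\label{partition}
If $U=W_+\cup W_-$, then there are $\chi_\pm\in\Hs^\infty(U)$, with moderate
derivatives of all orders, such that $\chi_++\chi_-=1$ and
$\supp\chi_\pm\subset F_\pm\subset W_\pm$, where $F_\pm$ are semialgebraic and
closed in $U$.
\end{lma}

\begin{proof}
Let $d_\pm=\min(1,\dist(\cdot,U\setminus W_\pm))$, and choose a Nash function $r$
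with $|r-3d_-/(d_++d_-)|<1/2$. Take $\chi_+=\theta\circ r$, $F_+=\{r\le2\}$ and
$F_-=\{r\ge1\}$.
\end{proof}

\subsection{Analytic continuation}
Recall that if $u$ has order at most $k$ and is supported where all polynomials in
an ideal $I$ vanish, then
\begin{equation}\label{kill}
I^{k+1}u=0,
\end{equation}
see \cite[Theorem~2.3.3]{Hor}. The next lemma goes back to Bernstein, cf.\ also
\cite{GSS}. We include the proof of the version that we need.

\begin{lma}\label{continuation}
Let $h\ge0$ be a nonzero polynomial and let
$u=\sum_{|\alpha|\le r}\partial^\alpha u_\alpha$, where the $u_\alpha$ are locally
bounded in $U$. Assume that $u$ is holonomic in $U\setminus\{h=0\}$. Then
$T_\lambda=h^\lambda u$, defined for $\re\lambda>r$, has a meromorphic continuation
to $\C$. Its Laurent coefficients are in $\Hs(U)$ and have support in $\supp u$.
They are in $\Hs(U,0)$ if the $u_\alpha$ are moderate.
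\end{lma}

\begin{proof}
First let $Q\in\A[\lambda]$ have order $k$, and assume that $QT_\lambda$ vanishes
outside $\{h=0\}$ for all $\lambda$. Take $j>r+k$ and write $Qh^{j+k}=h^jQ'$, where
$Q'$ has order at most $k$. For large $\re\lambda$ the distribution
$Q'T_{\lambda-j-k}$ has order at most $r+k$ and support in $\{h=0\}$. By
\eqref{kill}, $QT_\lambda=h^jQ'T_{\lambda-j-k}=0$.

Let $u'$ be the restriction of $u$ to $\{h\ne0\}$. By what we just proved,
$\A[\lambda]T_\lambda$ is a quotient of the submodule $\A[\lambda]h^\lambda u'$ of
$(\A u')[1/h][\lambda]h^\lambda$. Thus (H2) gives
$b(\lambda)T_\lambda=Q(\lambda)T_{\lambda+1}$, and this provides the continuation.
Each Laurent coefficient is a finite sum of elements of $\A$ applied to
distributions $h^\mu(\log h)^iu$ with $\re\mu$ large. The claims about support and
growth follow.

Finally, $\B_k[\lambda]h^\lambda u'$ is contained in
$h^{\lambda-k}\C[\lambda]\otimes\B_{ck}u'$ with $c=1+\deg h$, which is free of rank
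$O(k^N)$ over $\C[\lambda]$. So $\B_k[\lambda]T_\lambda$ has $O(k^N)$ generators over
$\C[\lambda]$. Suppose that $T_\lambda$ has a pole of order at most $q$ at
$\lambda_0$, and let $v$ be its coefficient of $(\lambda-\lambda_0)^i$. The map that
extracts this coefficient vanishes on
$(\lambda-\lambda_0)^{q+i+1}\B_k[\lambda]T_\lambda$, and its image contains $\B_kv$.
Hence $\dim\B_kv=O(k^N)$.
\end{proof}

\section{Regularity of holonomic distributions}\label{regsec}

A holonomic distribution need not be tempered, as $e^{1/x}$ on $(0,1)$ shows. We now
prove that nothing essentially worse can happen.

\begin{thm}\label{reg}
Let $U\subset\R^N$ be a semialgebraic open set and let $u\in\Hs(U)$.

\smallskip\noindent
(i) There is a continuous semialgebraic function $\Phi$ such that
$u\in\Hs(U,\Phi)$. In particular $u$ has finite order.

\smallskip\noindent
(ii) If $u$ is smooth, then there is an integer $\sigma$ such that
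$|\partial^\alpha u|\le C_K^{|\alpha|+1}|\alpha|!^\sigma$ on each compact set
$K\subset U$.
\end{thm}

\begin{proof}
Let $\rho$ be a Nash exhaustion of $U$ and put $u_t=\theta(\rho/t)u$ for $t>0$. This
distribution has compact support and equals $u$ where $\rho<t$. Both parts are
derived from the smooth function
\begin{align*}
F(t,\epsilon)&=\int|\hat u_t(\xi)|^2e^{-\epsilon|\xi|^2}d\xi\\
&=\Big(\frac\pi\epsilon\Big)^{N/2}\iint u_t(x)\overline{u_t(x')}
e^{-|x-x'|^2/4\epsilon}\,dx\,dx',\qquad t,\epsilon>0.
\end{align*}
The last integrand is $u(x)\overline{u(x')}$ times a smooth holonomic function of
$(x,x',t,\epsilon)$, by Lemma~\ref{compose}, and its support is proper over the
$(t,\epsilon)$-space. Thus $F$ is holonomic by Lemma~\ref{integral}.

\smallskip
To prove (i), fix a compact interval $J\subset(0,\infty)$. For $t\in J$ the
distributions $\partial_t^ju_t$ have supports in a fixed compact set, and their
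orders are bounded independently of $j$. There is therefore an $r$, a priori
depending on $J$, such that for all $j$ and $k$,
\begin{equation}\label{apriori}
\partial_t^j(\epsilon\partial_\epsilon)^kF=O(\epsilon^{-r}),\qquad
t\in J,\ 0<\epsilon\le1.
\end{equation}
By (H3) we have
\begin{equation}\label{bfunction}
b(\epsilon\partial_\epsilon)F
=\epsilon\,Q(t,\partial_t,\epsilon,\epsilon\partial_\epsilon)F .
\end{equation}
Choose an integer $q\ge0$ such that $\re a>-q$ for all zeros $a$ of $b$. Notice that
$q$ does not depend on $J$. We claim that \eqref{apriori} holds with $r=q$.

Assume that it holds for some $r>q$, and let $r'=\max(r-1,q)$. If $F_1$ is one of
the derivatives in \eqref{apriori}, then differentiation of \eqref{bfunction} shows
that $b(\epsilon\partial_\epsilon)F_1=O(\epsilon^{-r'})$. If
$(\epsilon\partial_\epsilon-a)v=w$, where $w=O(\epsilon^{-r'})$ and $\re a>-r'$, then
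\[
v(\epsilon)=\epsilon^a\Big(v(1)-\int_\epsilon^1s^{-a-1}w(s)\,ds\Big)
=O(\epsilon^{-r'}).
\]
Applying this to one factor of $b$ after the other, we get
$F_1=O(\epsilon^{-r'})$, uniformly for $t\in J$. The claim follows after finitely
many steps.

Consequently $\theta(\epsilon)\epsilon^qF(t,\epsilon)$, extended by zero to
$\epsilon\le0$, is a locally bounded function on $(0,\infty)\times\R$. It is
holonomic outside $\{\epsilon=0\}$, and it is the value at $\lambda=0$ of its product
with $|\epsilon|^{2\lambda}$, which is holomorphic for $\re\lambda>-1/2$. So it is
holonomic by Lemma~\ref{continuation}. By Lemma~\ref{integral},
\[
G(t)=\int_0^\infty\theta(\epsilon)\epsilon^qF(t,\epsilon)\,d\epsilon
\]
is holonomic, and it is smooth in view of the claim. It thus satisfies an ordinary
differential equation with polynomial coefficients, and Gronwall's inequality gives
$G(t)\le Ce^{Ct^M}$ for $t\ge1$. Since
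$\int_0^\infty\theta(\epsilon)\epsilon^qe^{-\epsilon|\xi|^2}d\epsilon
\ge c(1+|\xi|^2)^{-q-1}$, we obtain
\begin{equation}\label{sobolev}
\|u_t\|^2_{H^{-q-1}}\le C'e^{Ct^M},\qquad t\ge1.
\end{equation}

Let $\chi(\cdot-j)$, $j\in\mathbb Z$, be a smooth partition of unity on $\R$ with
$\supp\chi\subset(-1,1)$. For a test function $\phi$ on $U$ we have
\[
\langle u,\phi\rangle=\sum_{j\ge1}\langle u_{j+1},\chi(\rho-j)\phi\rangle .
\]
We estimate each term by \eqref{sobolev} and the embedding
$W^{q+1+N,1}\subset H^{q+1}$. The derivatives of $\chi(\rho-j)$ are bounded by powers
of $j$, by \eqref{loj}. It follows that
\[
|\langle u,\phi\rangle|\le\sum_{|\alpha|\le q+1+N}\int e^{\Phi}|\partial^\alpha\phi|,
\]
where $\Phi=C''\rho^{M'}$ for suitable $C''$ and $M'$. The Hahn--Banach theorem now
gives a representation \eqref{rep}, and (i) is proved.

\smallskip
If $u$ is smooth, then $F(t,\cdot)$ is smooth on $[0,\infty)$, with Taylor
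coefficients
\[
c_k=\frac{(-1)^k}{k!}\int|\xi|^{2k}|\hat u_t(\xi)|^2d\xi
\]
at $0$. Since $F$ is D-finite, it satisfies an equation
$\sum_{i\ge0}\epsilon^ip_i(t,\epsilon\partial_\epsilon)F=0$, where the sum is finite
and the $p_i$ are polynomials with $p_0\ne0$. Let $d$ bound their degrees. For $t$
outside a finite set, $p_0(t,\cdot)\ne0$, and the recursion
\[
p_0(t,k)c_k=-\sum_{i\ge1}p_i(t,k-i)c_{k-i}
\]
shows that $|c_k|\le C_tk^d\max_{j<k}|c_j|$ for large $k$. Hence
$\int|\xi|^{2k}|\hat u_t|^2\le C_t^{k+1}k!^{d+1}$ for a new constant $C_t$. Part
(ii), with $\sigma=d+1$, now follows from Sobolev's inequality.
\end{proof}

\section{Division of holonomic distributions}\label{divsec}

Let $R=\C[x_1,\ldots,x_N]$. We will use three elementary facts about injective
modules. Direct sums and directed unions of injective modules over a Noetherian ring
are injective. An injective module over a flat $R$-algebra is injective over $R$.
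If $E$ is injective over $R$, then $\{u\in E;\ Iu=0\}$ is injective over $R/I$.

We say that $u$ is \emph{$I$-torsion} if it is annihilated by a power of the
ideal $I$.

\begin{prop}\label{criterion}
Let $E$ be an $\A$-module with the following property: for each prime ideal
$\p\subset R$, each $\p$-torsion element $u\in E$, and each $g\notin\p$, there is a
$\p$-torsion element $v\in E$ such that $gv-u$ is $(g)$-torsion. Then $E$ is an
injective $R$-module.
\end{prop}

\begin{proof}
For a prime $\p$ let $L_\p$ be the $\p$-torsion submodule of the localization
$E_\p$. We first show that $L_\p$ is injective, following \cite{Ly}. Let
$t_1,\ldots,t_c$ be a regular system of parameters of $R_\p$. By the Jacobian
criterion there are $R_\p$-linear combinations $\delta_j$ of the $\partial_i$ such
that $\delta_j(t_j)=1$ and $\delta_j(t_i)=0$ for $i\ne j$. They act on $L_\p$. If
$t_1^ku=0$, then
\[
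t_1^{k-1}(t_1\delta_1u+ku)=\delta_1t_1^ku=0,
\]
so by induction over $k$ we see that $u\in t_1L_\p$. Thus $t_1$ is surjective on
$L_\p$. Its kernel is stable under $\delta_2$, so in the same way $t_2$ is surjective
on this kernel, and so on. The Koszul complex of $t_1,\ldots,t_c$ on $L_\p$ therefore
has no cohomology in positive degrees. In particular
$\Ext^1_{R_\p}(\kappa,L_\p)=0$, where $\kappa$ is the residue field.

The injective hull $\hat L$ of $L_\p$ over $R_\p$ is $\p$-torsion and has the same
socle as $L_\p$. It follows that $\Hom(\kappa,\hat L/L_\p)=0$, so that
$L_\p=\hat L$. Hence $L_\p$ is injective over $R_\p$, and thus over $R$.

Now let $E^c$ be the submodule of elements whose annihilator has height at least
$c$, so that $E=E^0\supset\cdots\supset E^{N+1}=0$. Localization defines a map
\[
E^c\to\bigoplus_{\operatorname{ht}\p=c}L_\p
\]
with kernel $E^{c+1}$. This map is surjective. Indeed, an element of $L_\p$ can be
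written $u/g$, where $u\in E$ is $\p$-torsion and $g\notin\p$. The element $v$ given
by the hypothesis is in $E^c$. It is mapped to $u/g$ at $\p$ and to $0$ at the other
primes of height $c$. Thus each $E^c/E^{c+1}$ is injective, and therefore so is $E$.
\end{proof}

\begin{thm}\label{division}
If $U\subset\R^N$ is a semialgebraic open set, then $\Hs(U,0)$ is an injective
$\C[x]$-module.
\end{thm}

\begin{proof}
By \eqref{kill}, an element of $\Hs(U,0)$ is $I$-torsion if and only if it is
supported in the real zero set of $I$. Let $u$ be $\p$-torsion and let $g\notin\p$.
Let $v_0$ be the constant term in the Laurent expansion of $|g|^{2\lambda}u$ at
$\lambda=-1$, and put $v=\bar gv_0$. By Lemma~\ref{continuation}, $v\in\Hs(U,0)$ and
$\supp v\subset\supp u$, so $v$ is $\p$-torsion. Where $g\ne0$ we have $gv=u$, so
$gv-u$ is $(g)$-torsion. Proposition~\ref{criterion} thus applies.
\end{proof}

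\begin{remark}
The proof of Proposition~\ref{criterion} works equally well for the local ring of a
complex manifold. The coefficients of pseudomeromorphic currents are stable under
holomorphic derivatives, and the hypothesis is met by $v=[1/g]u$, see \cite{AW3}.
This gives another proof of \cite[Theorem~5.1]{AW}.
\end{remark}

\section{Injectivity of $\Hs(\Omega)$}\label{injsec}

For $\Omega\subset\R^m_y\times\R^n_x$ we write $\Omega_y=\{x;\ (y,x)\in\Omega\}$.

\begin{thm}\label{main}
Let $\Omega\subset\R^m\times\R^n$ be a semialgebraic open set such that each
$\Omega_y$ is convex. Then $\Hs(\Omega)$ is an injective $\C[y,\partial_x]$-module.
If $m=0$ and $\Omega$ is bounded, then $\Hs(\Omega,0)$ is injective as well.
\end{thm}

In terms of equations the first statement reads as follows. \emph{Let $P$ be a
matrix over $\C[y,\partial_x]$, and let $Q$ be a matrix whose rows generate the
relations between the rows of $P$. If $f$ is holonomic in $\Omega$ and $Qf=0$, then
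$Pu=f$ has a holonomic solution in $\Omega$.} In particular, there is a holonomic
solution as soon as there is any distribution solution.

\begin{ex}\label{variable}
The coefficients cannot be allowed to depend on $x$. Consider the equation
$(\partial_1+x_2\partial_2)u=\delta_{(0,1)}$ in $\R^2$. In the coordinates $s=x_1$,
$z=x_2e^{-x_1}$, its solutions are $Y(s)\delta(z-1)+v(z)$, where $Y$ is the Heaviside
function. Each of them is singular along at least one half of the curve
$x_2=e^{x_1}$. This set is not contained in an algebraic curve, so no solution is
holonomic.
\end{ex}

Theorem~\ref{main} is proved in Section~\ref{proofsec}. In the rest of this section
we draw some conclusions from it.

\subsection{Smooth solutions}

\begin{thm}\label{smooth}
For a connected semialgebraic open set $\Omega\subset\R^n$ the following are
equivalent:

\smallskip\noindent
(i) $\Omega$ is convex;

\noindent
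(ii) $\Hs(\Omega)$ is an injective $\C[\partial]$-module;

\noindent
(iii) $\Hs^\infty(\Omega)$ is an injective $\C[\partial]$-module.
\end{thm}

To obtain smooth solutions we use the classical device of extending a Gevrey
function to a solution of a hypoelliptic equation in one more variable. Let
\[
L=\partial_s^{4\ell}-\Delta_x .
\]
Its symbol is $\tau^{4\ell}+|\xi|^2$, so $L$ is semi-elliptic and hence hypoelliptic,
\cite[Theorem~11.1.11]{Hor}.

\begin{lma}\label{extension}
Assume that $f\in\Hs^\infty(\Omega)$ satisfies the estimates in
Theorem~\ref{reg}\,(ii), and that $2\ell\ge\sigma+1$. Then
\[
\tilde f(x,s)=\sum_{j\ge0}\frac{s^{4\ell j}}{(4\ell j)!}\,\Delta^jf(x)
\]
is in $\Hs^\infty(\Omega\times\R)$, $L\tilde f=0$, and $\tilde f(x,0)=f(x)$.
\end{lma}

\begin{proof}
Since $(4\ell j)!\ge(2j)!^{2\ell}$, the series and all its derivatives converge
locally uniformly in $\Omega\times\C$. Only the holonomicity requires an argument.
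The elements of $\A_{n+1}\tilde f$ are entire in $s$, so we may regard $\tilde f$ as
an element of $M[[s]]$, where $M=\A_nf$.

Let $\zeta_j$ and $\partial/\partial\zeta_j$ act on $M$ as $\partial/\partial x_j$
and $-x_j$, respectively. This change of generators preserves the spaces $\B_k$ and
hence the notion of holonomicity. We then have $\tilde f=a(\zeta,s)f$, where
\[
a(\zeta,s)=e(s^{4\ell}\zeta\cdot\zeta),\qquad e(z)=\sum_j\frac{z^j}{(4\ell j)!}.
\]
The function $e$ is hypergeometric, so $a$ generates a holonomic submodule $M'$ of
$\C[\zeta][[s]]$ by Lemma~\ref{compose}. Multiplication defines an
$\A_{n+1}$-linear map
\[
M'\otimes_{\C[\zeta,s]}M[s]\to M[[s]]
\]
whose image contains $\tilde f$. The lemma now follows from (H1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Assume (i). Then (ii) is a special case of Theorem~\ref{main}. To prove (iii) we use
Baer's criterion. Let $\phi\colon I\to\Hs^\infty(\Omega)$ be a homomorphism defined
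on an ideal $I\subset\C[\partial_x]$. As $I$ is finitely generated,
Theorem~\ref{reg}\,(ii) holds with the same $\sigma$ for all elements of $\phi(I)$.
Choose $\ell$ as in Lemma~\ref{extension}, and let $K$ be the kernel of $L$ in
$\Hs(\Omega\times\R)$.

By Theorem~\ref{main}, $K$ is injective over $\C[\partial_x,\partial_s]/(L)$. This
ring is free over $\C[\partial_x]$, so $K$ is injective over $\C[\partial_x]$. Hence
the homomorphism $p\mapsto\widetilde{\phi(p)}$ from $I$ to $K$ extends to
$\C[\partial_x]$. The elements of $K$ are smooth, and restriction to $s=0$ gives the
desired extension of $\phi$.

\smallskip
Conversely, assume that $\Omega$ is not convex. We will find a vector $\nu\ne0$ and
an $f\in\Hs^\infty(\Omega)$ such that $\partial_\nu u=f$ has no distribution
solution. Then both (ii) and (iii) fail, since injective modules over a domain are
divisible.

Any two points in $\Omega$ are joined by a polygon. So there are $x_0,x_1,x_2$ such
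that $\Omega$ contains $[x_0,x_1]$ and $[x_0,x_2]$ but not $[x_1,x_2]$. Let
$\nu=x_2-x_1$ and
\[
I_\tau=[x_0+\tau(x_1-x_0),\,x_0+\tau(x_2-x_0)].
\]
Let $\tau_0>0$ be the smallest $\tau\ge0$ for which $I_\tau$ contains a point
$a\notin\Omega$, and put $f=\exp(|x-a|^{-2})$.

Take $\tau=\tau_0-\epsilon$ with $\epsilon>0$ small, and let $\delta$ be the minimum
of $\epsilon$ and half the distance from $I_\tau$ to the complement of $\Omega$. As
$\delta$ is a positive semialgebraic function of $\epsilon$, we have
$\delta\ge c\epsilon^M$. Let $\phi_\delta\ge0$ be a standard mollifier with support
in the ball of radius $\delta$. Suppose that $\partial_\nu u=f$. The endpoints of
$I_\tau$ stay in a compact subset of $\Omega$, so $u*\phi_\delta=O(\delta^{-k})$ at
these points for some $k$. Therefore the integral of $f*\phi_\delta$ along $I_\tau$
is $O(\epsilon^{-kM})$. On the other hand, $I_\tau$ contains a segment of length
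$\epsilon$ within distance $C\epsilon$ of $a$, so the integral is at least
$\epsilon\exp(c'/\epsilon^2)$. This is a contradiction.
\end{proof}

\subsection{The $\dbar$-equation for holonomic currents}
Let $\Omega\subset\C^n=\R^{2n}$, and let $\Hs^{0,q}(\Omega)$ be the space of
$(0,q)$-currents with coefficients in $\Hs(\Omega)$. Let $\mathcal O\Hs(\Omega)$ be
the space of holomorphic functions in $\Hs(\Omega)$. By (H4) and comparison of
coefficients in $\bar z$, these are the holomorphic functions that are D-finite over
$\C(z)$.

\begin{cor}
If $\Omega\subset\C^n$ is convex, open and semialgebraic, then
\[
0\to\mathcal O\Hs(\Omega)\to\Hs^{0,0}(\Omega)\stackrel{\dbar}{\to}
\Hs^{0,1}(\Omega)\stackrel{\dbar}{\to}\cdots\stackrel{\dbar}{\to}
\Hs^{0,n}(\Omega)\to0
\]
is a resolution by injective $\C[z]$-modules. Moreover, $\mathcal O\Hs(\Omega)$ is an
injective $\C[\partial/\partial z]$-module.
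\end{cor}

\begin{proof}
By Theorem~\ref{main}, $\Hs(\Omega)$ is injective over
$\C[\partial/\partial z,\partial/\partial\bar z]$. The exactness follows, since the
Dolbeault complex is the Koszul complex of the regular sequence
$\partial/\partial\bar z_j$. So does the last statement. By the same theorem, with
all variables regarded as parameters, $\Hs(\Omega)$ is injective over
$\C[z,\bar z]$, which is free over $\C[z]$.
\end{proof}

\subsection{The fundamental principle}
The proof of Theorem~\ref{main} also shows that holonomic solutions of a homogeneous
system are superpositions of exponentials, with a holonomic density carried by the
characteristic variety.

\begin{cor}\label{principle}
Let $\Omega$ be as in Theorem~\ref{main} and let $U$ be its projection to $\R^m$. If
$u\in\Hs(\Omega)^r$ and $P(y,\partial_x)u=0$, then there is a
$T\in\Hs(U\times\C^n)^r$ such that $P(y,\zeta)T=0$ and
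\begin{equation}\label{laplace}
u(y,x)=\int e^{x\cdot\zeta}\,T(y,\zeta)\,d\eta\,d\xi_n\cdots d\xi_1,
\qquad\zeta=\xi+i\eta.
\end{equation}
\end{cor}

The integral in $\eta$ is a Fourier transform. The remaining integrals are taken one
at a time, in the sense of Proposition~\ref{onevar} below.

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We will show that, for suitable weights $\varphi$, $\Hs(\Omega,\varphi)$ is a direct
summand of a module of holonomic distributions in $(y,x,\xi)$. After a Fourier
transformation in $x$, this module is the one in Theorem~\ref{division}.

\subsection{Integration in one variable}
Let $V$ be a semialgebraic open set, and let $\Phi(p,t)$ be a continuous
semialgebraic function on $V\times\R$ that is concave in $t$. Put
\[
V_\pm=\{p\in V;\ \Phi(p,t)\to-\infty\text{ as }t\to\pm\infty\},
\qquad V'=V_+\cap V_-.
\]
By concavity, $p\in V_+$ if and only if $\Phi(p,t')<\Phi(p,t)$ for some $t'>t$. Thus
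$V_+$ is open and semialgebraic, and so is $V_-$. On $V'$ we let
$\Phi'(p)=\max_t\Phi(p,t)$.

\begin{prop}\label{onevar}
If $V=V_+\cup V_-$, then the sequence
\[
0\to\Hs(V\times\R,\Phi)\stackrel{\partial_t}{\longrightarrow}\Hs(V\times\R,\Phi)
\stackrel{\pi}{\longrightarrow}\Hs(V',\Phi')\to0
\]
is exact. Here $\pi u=\int u\,dt$, where $u$ is first restricted to $V'\times\R$.
\end{prop}

\begin{proof}
For $p\in V_+$ let $\Phi_+(p,t)=\max_{s\ge0}\Phi(p,t+s)$, and let $\ell(p,t)>0$ be
the number such that $\Phi(p,t+\ell)=\Phi(p,t)-1$. By concavity,
\begin{equation}\label{decay}
\Phi(p,t+s)\le\Phi_+(p,t)+1-s/\ell(p,t),\qquad s\ge0.
\end{equation}
An inequality $\Phi(p,t')<\Phi(p,t)-1$ with $t'>t$ persists for nearby $(p,t)$. Hence
the semialgebraic function $\ell$ is locally bounded on $V_+\times\R$, and $\Phi_+$
is continuous there. We define $\Phi_-$ on $V_-\times\R$ analogously. Then
$\Phi'=\max(\Phi_+,\Phi_-)$ on $V'\times\R$, so $\Phi'$ is continuous.

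Let $u=\sum\partial^\alpha u_\alpha\in\Hs(V\times\R,\Phi)$ be written as in
\eqref{rep}. By \eqref{loj} we have $|u_\alpha|\le w(p)(1+|t|)^Me^\Phi$, where $w$ is
moderate on $V$. On $V_+\times\R$ we define
\[
S_+u(p,t)=-\int Y(s)\,u(p,t+s)\,ds .
\]
Up to a linear change of variables, the integrand is the tensor product of $Y$ and
$u$. By \eqref{decay} it satisfies the assumption in Lemma~\ref{integral}, so $S_+u$
is holonomic. Moreover $S_+u=\sum\partial^\alpha S_+u_\alpha$, and \eqref{decay}
gives
\[
|S_+u_\alpha|\le Cw(p)\,\ell\,(1+|t|+\ell)^Me^{\Phi_+}.
\]
Thus $S_+u\in\Hs(V_+\times\R,\Phi_+)$. In the same way
\[
S_-u=\int Y(s)\,u(p,t-s)\,ds
\]
is in $\Hs(V_-\times\R,\Phi_-)$. Adding the two estimates at $t=0$, and using
Lemma~\ref{integral} again, we find that $\pi u\in\Hs(V',\Phi')$. We have
\begin{equation}\label{primitive}
\partial_tS_\pm u=S_\pm\partial_tu=u\ \text{ on }V_\pm\times\R,\qquad
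S_-u-S_+u=\pi u\ \text{ on }V'\times\R.
\end{equation}
In particular $\partial_t$ is injective. Clearly $\pi\partial_t=0$.

Now consider the semialgebraic open sets
\[
W_\pm=\{(p,t)\in V_\pm\times\R;\ \Phi_\pm<\Phi+1\}.
\]
They cover $V\times\R$. Indeed, if $p\in V_+\setminus V_-$, then $\Phi(p,\cdot)$ is
nonincreasing, so $\Phi_+=\Phi$. The case $p\in V_-\setminus V_+$ is symmetric. If
$p\in V'$, then $\Phi_+=\Phi$ to the right of a maximum point of $\Phi(p,\cdot)$, and
$\Phi_-=\Phi$ to the left of it. Notice also that
\begin{equation}\label{overlap}
W_+\cap W_-=\{(p,t)\in V'\times\R;\ \Phi'<\Phi+1\}.
\end{equation}

Choose $\chi_\pm$ for this cover as in Lemma~\ref{partition}. By \eqref{cutoff},
\[
Su=\chi_+S_+u+\chi_-S_-u
\]
is in $\Hs(V\times\R,\Phi)$, and \eqref{primitive} gives
\[
u=\partial_tSu+(\partial_t\chi_+)\,\pi u .
\]
This proves exactness in the middle.

Finally let $v\in\Hs(V',\Phi')$. The support of $\partial_t\chi_+$ is contained in
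$F_+\cap F_-$. By \eqref{cutoff} and \eqref{overlap}, $(\partial_t\chi_+)v$ is
therefore in $\Hs(V\times\R,\Phi)$. If $p\in V'$, then $(p,t)\notin W_-$ for large
positive $t$, and $(p,t)\notin W_+$ for large negative $t$. Hence
$\int\partial_t\chi_+\,dt=1$, so that $\pi((\partial_t\chi_+)v)=v$. Thus $\pi$ is
surjective.
\end{proof}

\subsection{Convex weights}
Let $\Omega$ be as in Theorem~\ref{main}. We call $\varphi$ \emph{admissible} if it
is an exhaustion of $\Omega$ that is convex in $x$ and satisfies $\varphi\ge|x|^2$.

\begin{lma}\label{weights}
Each moderate function on $\Omega$ is bounded by an admissible function.
\end{lma}

\begin{proof}
If $\varphi$ is admissible, then so is $C\varphi^M$ for $C\geq 1$ and integers
$M\ge1$. In view of \eqref{loj} it is thus enough to find one admissible function.
Take an exhaustion $\rho\ge|x|^2$, and let $\varphi$ be its convex envelope in $x$.
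By Carath\'eodory's theorem,
\[
\varphi(y,x)=\inf\Big\{\sum_{i=0}^n\lambda_i\rho(y,z_i);\ z_i\in\Omega_y,\
\lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_iz_i=x\Big\}.
\]
This function is semialgebraic and convex in $x$, and
$\varphi\ge\max(1,|x|^2)$. It is upper semicontinuous, since one can vary $y$ and
translate all $z_i$ by the same small vector.

It remains to see that the sets $\{\varphi\le C\}$ are compact, which also gives
lower semicontinuity. Let $\varphi(y^j,x^j)\le C$, and choose $\lambda_i^j,z_i^j$ for
which the sum above is at most $C+1/j$. After passing to a subsequence we have
$\lambda_i^j\to\lambda_i$. If $\lambda_i>0$, then $\rho(y^j,z_i^j)$ is bounded, and we
may assume that $(y^j,z_i^j)\to(y,z_i)\in\Omega$. If $\lambda_i=0$, then
\[
\lambda_i^j|z_i^j|\le\big((C+1)\lambda_i^j\big)^{1/2}\to0 .
\]
Hence $(y^j,x^j)$ tends to $(y,\sum_{\lambda_i>0}\lambda_iz_i)$. This point is in
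$\Omega$ because $\Omega_y$ is convex, and $\varphi\le C$ there.
\end{proof}

By Theorem~\ref{reg}\,(i) and Lemma~\ref{weights}, $\Hs(\Omega)$ is the directed union
of the modules $\Hs(\Omega,\varphi)$ with $\varphi$ admissible. Theorem~\ref{main} is
therefore a consequence of the next proposition.

\begin{prop}\label{weighted}
Assume either that $\varphi$ is admissible, or that $m=0$, $\Omega$ is bounded and
$\varphi=0$. Then $\Hs(\Omega,\varphi)$ is an injective $\C[y,\partial_x]$-module.
\end{prop}

\begin{proof}
For $0\le k\le n$ write $x=(x',x'')\in\R^k\times\R^{n-k}$, and let
\[
\Omega_k=\{(y,x);\ (y,z',x'')\in\Omega\text{ for some }z'\in\R^k\}.
\]
This is a semialgebraic open set with convex slices. On $\Omega_k\times\R^k$ we
define
\[
\Phi_k(y,x,\xi')=\inf\{\varphi(y,z',x'')+(x'-z')\cdot\xi';\ (y,z',x'')\in\Omega\}.
\]
This function is finite and semialgebraic. It is concave in $\xi'$ and convex
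in $x''$.

We claim that $\Phi_k$ is continuous. If $\varphi$ is admissible, then $\Phi_k$ is
upper semicontinuous because $\Omega$ is open. When $(y,x,\xi')$ is near a given
point, almost minimizing $z'$ thus satisfy $|z'|^2\le\varphi\le C(1+|z'|)$. So the
points $(y,z',x'')$ stay in a compact subset of $\Omega$, and lower semicontinuity
follows. In the other case, $\Phi_k-x'\cdot\xi'$ does not depend on $x'$, and it is
convex in $x''$ and uniformly Lipschitz in $\xi'$. This proves the claim.

Let
\[
E_k=\Hs(\Omega_k\times\R^k,\Phi_k),
\]
considered as a module over $R=\C[y,\partial_x]$. Then $E_0=\Hs(\Omega,\varphi)$.

\smallskip
We first prove that $E_n$ is injective. We have $\Omega_n=U\times\R^n$, where $U$ is
the projection of $\Omega$ to $\R^m$, and $\Phi_n=x\cdot\xi-\psi(y,\xi)$ for a
continuous semialgebraic function $\psi$. Choose a Nash function
$\tilde\psi(y,\xi)$ with $|\psi-\tilde\psi|<1$. By \eqref{twist}, multiplication by
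$e^{\tilde\psi-x\cdot\xi}$ maps $E_n$ bijectively onto $\Hs(U\times\R^{2n},0)$. It
turns $\partial/\partial x_j$ into $\partial/\partial x_j+\xi_j$.

The Fourier transformation in $x$ is a bijection of $\Ss'(U\times\R^{2n},0)$. In
fact, by \eqref{loj} each moderate function can be written $(1+|x|^2)^Mv$, where
$|v|\le w(y,\xi)(1+|x|^2)^{-n}$ and $w$ is moderate. Its transform is
$(1-\Delta_\eta)^M\hat v$, and $|\hat v|\le Cw$. The transformation preserves
holonomicity, since it preserves the spaces $\B_k$.

Thus $E_n$ is isomorphic to $\Hs(U\times\R^{2n},0)$, with $\partial/\partial x_j$
acting as multiplication by $\zeta_j=\xi_j+i\eta_j$. By Theorem~\ref{division} this
module is injective over $\C[y,\xi,\eta]=\C[y,\zeta,\bar\zeta]$, which is free over
$\C[y,\zeta]$. Hence $E_n$ is injective over $R$.

\smallskip
Next let $1\le k\le n$. We apply Proposition~\ref{onevar} with
$V=\Omega_k\times\R^{k-1}$, $t=\xi_k$ and $\Phi=\Phi_k$. Fix
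$p=(y,x,\xi_1,\ldots,\xi_{k-1})\in V$, and let $p_s$ be the point obtained from $p$
by replacing $x_k$ by $s$. Then
\[
J=\{s;\ p_s\in\Omega_{k-1}\times\R^{k-1}\}
\]
is a nonempty open interval, $a(s)=\Phi_{k-1}(p_s)$ is convex on $J$, and
\[
\Phi_k(p,t)=\inf_{s\in J}\big(a(s)+(x_k-s)t\big).
\]
If $x_k<\sup J$, then this tends to $-\infty$ as $t\to+\infty$. Otherwise it is
nondecreasing in $t$. So $p\in V_+$ if and only if $x_k<\sup J$, and similarly
$p\in V_-$ if and only if $x_k>\inf J$. It follows that $V=V_+\cup V_-$ and
$V'=\Omega_{k-1}\times\R^{k-1}$.

If $x_k\in J$, then $\Phi_k(p,t)\le a(x_k)$, with equality when $t$ is a subgradient
of $a$ at $x_k$. Hence $\Phi'=\Phi_{k-1}$, and we get an exact sequence of
$R$-modules
\begin{equation}\label{step}
0\to E_k\stackrel{\partial/\partial\xi_k}{\longrightarrow}E_k\longrightarrow
E_{k-1}\to0.
\end{equation}
If $E_k$ is injective, then \eqref{step} splits. Then $E_{k-1}$ is isomorphic to a
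direct summand of $E_k$, so it is injective too. By descending induction we conclude
that $E_0$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{principle}]
Choose an admissible $\varphi$ such that the components of $u$ are in
$E_0=\Hs(\Omega,\varphi)$. Since all the sequences \eqref{step} split, the iterated
integral $E_n\to E_0$ has an $R$-linear right inverse. Thus $u$ is the image of some
$\tilde u\in E_n^r$ with $P\tilde u=0$. By the description of $E_n$ above we can
write
\[
\tilde u=e^{x\cdot\xi-\tilde\psi}\int e^{ix\cdot\eta}\,T_0\,d\eta,
\]
where $T_0$ is holonomic and tempered and $P(y,\zeta)T_0=0$. Now
$T=e^{-\tilde\psi}T_0$ is holonomic and satisfies \eqref{laplace}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW1} M. Andersson, E. Wulcan, \emph{Residue currents with prescribed
annihilator ideals}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 985--1007.

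\bibitem{AW3} M. Andersson, E. Wulcan, \emph{Direct images of semi-meromorphic
currents}, Ann. Inst. Fourier \textbf{68} (2018), 875--900.

\bibitem{AW} M. Andersson, E. Wulcan, \emph{Regularity of pseudomeromorphic
currents}, arXiv preprint, March 2017.

\bibitem{BP} B. Berndtsson, M. Passare, \emph{Integral formulas and an explicit
version of the fundamental principle}, J. Funct. Anal. \textbf{84} (1989), 358--372.

\bibitem{Be} I. N. Bernstein, \emph{The analytic continuation of generalized
functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972),
273--285.

\bibitem{Bj} J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland,
1979.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{DA} A. D'Agnolo, \emph{On the Laplace transform for tempered holomorphic
functions}, Int. Math. Res. Not. (2014), 4587--4623.

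\bibitem{Eh} L. Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables},
Wiley, 1970.

\bibitem{GSS} D. Gourevitch, S. Sahi, E. Sayag, \emph{Analytic continuation of
equivariant distributions}, arXiv:1608.03442.

\bibitem{Ho} N. Honda, \emph{On the reconstruction theorem of holonomic modules in
the Gevrey classes}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 923--943.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I, II}, Springer, 1983.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Integral transforms with exponential
kernels and Laplace transform}, J. Amer. Math. Soc. \textbf{10} (1997), 939--972.

\bibitem{Li} W.-W. Li, \emph{On the regularity of D-modules generated by relative
characters}, arXiv:1905.08135.

\bibitem{Ly} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules
(an application of D-modules to commutative algebra)}, Invent. Math. \textbf{113}
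(1993), 41--55.

\bibitem{Ma2} B. Malgrange, \emph{Syst\`emes diff\'erentiels \`a coefficients
constants}, S\'eminaire Bourbaki, Exp. 246, 1962/63.

\bibitem{Ma} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford
University Press, 1966.

\bibitem{Ob} U. Oberst, \emph{Variations on the fundamental principle for linear
systems of partial differential and difference equations with constant
coefficients}, Appl. Algebra Engrg. Comm. Comput. \textbf{6} (1995), 211--243.

\bibitem{Pa} V. P. Palamodov, \emph{Linear Differential Operators with Constant
Coefficients}, Springer, 1970.

\bibitem{SST} M. Saito, B. Sturmfels, N. Takayama, \emph{Gr\"obner Deformations of
Hypergeometric Differential Equations}, Springer, 2000.

\end{thebibliography}

\end{document}
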